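\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\sgn{\operatorname{sgn}}\def\rk{\operatorname{rank}}\def\Re{\operatorname{Re}}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}
\def\F{\mathcal F}\def\A{\mathcal A}\def\cc{\mathcal C}\def\LL{\mathcal L}
\def\G{\Gamma}\def\DD{\Delta}\def\a{\alpha}\def\g{\gamma}\def\eps{\varepsilon}
\def\hh{\mathfrak H}
\def\ip#1#2{\langle #1,#2\rangle}
\def\sm#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\begin{document}

\title[Class number relations and reflection groups]{Coset-by-coset class number relations\\ and hyperbolic reflection groups}
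\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Popa--Zagier refinement of the Kronecker--Hurwitz class number relation to all real cosets, and to all hyperbolic reflection groups of finite covolume in every dimension. We also prove a converse: for any hyperbolic lattice, every weight that gives such a refinement is a linear combination of chambers of reflection groups.
\end{abstract}
\maketitle

\section{Coset identities for hyperbolic lattices}

Our aim is to generalize the following result \cite[Theorem 3]{PZ}, and to find out how far it can be generalized.

\begin{theorem}[Popa, Zagier]\label{T1}
If $M=\sm yx01$ is a real matrix with $y>0$, then
\[ \sum_{\g\in\PSL_2(\Z)}\a(M\g)\;=\;\frac{1+\sgn(y-1)}2\;. \]
\end{theorem}

\noindent For elliptic $M$, the number $\a(M)$ is the proportion of a small disc around the fixed point of $M$ that lies in the triangle
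\[ \F^-=\{z\in\hh \mid -1/2\le\Re z\le0,\ |z|\ge1\} \]
of the upper half-plane $\hh$. It is $-1/12$ for scalar $M$, and $0$ in the remaining cases. Applied to integral matrices of determinant $m$, the theorem breaks up the Kronecker--Hurwitz relation
\[ \sum_{t^2\le4m}H(4m-t^2)\;=\sum_{ad=m,\ a>0}\max(a,d) \]
into one identity for each coset. The cosets that it covers form a set of measure zero, and its proof uses the free product structure of the modular group.

Let $X$ be hyperbolic space of dimension $n\ge2$, let $G$ be its isometry group, and let $G^+$ be the orientation-preserving subgroup. An isometry $h$ whose fixed set $X^h$ is a single point $z_h$ lies in the component
\[ G^*=\{g\in G\mid \det g=(-1)^n\}\;. \]
By a \emph{Coxeter polyhedron} we mean a convex polyhedron $P\subset X$ of finite volume whose dihedral angles are submultiples of $\pi$. The reflections in its facets generate a lattice $W=W_P$, with rotation subgroup $W^+=W\cap G^+$. For $h\in G$ we put
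\[ \a(h)\;=\sum_{F\cap X^h\ne\emptyset}\frac{(-1)^{\dim(F\cap X^h)}}{|W_F|}\;, \]
where $F$ runs over the open faces of $P$, including the interior $P^\circ$, and $W_F$ is the stabilizer of a point of $F$. For $P=\F^-$ this is the function above; for instance $\a(1)=1-\frac32+\frac14+\frac16=-\frac1{12}$.

Let $p$ be an ideal vertex of $P$. If an element of $gW$ fixes $p$, then it acts as a Euclidean similarity in a half-space model with $p=\infty$, and we write $y_p(g)$ for its ratio, which does not depend on the element chosen. Otherwise we set $y_p(g)=+\infty$.

\begin{theorem}\label{T2}
For every Coxeter polyhedron $P$ and every $g\in G^*$ we have
\be\label{1}
\sum_{\g\in W^+}\a(g\g)\;=\;1-\sum_p\frac{1-\sgn(y_p(g)-1)}2\;,
\ee
where $p$ runs over the ideal vertices of $P$. For $g\notin G^*$ the left side equals $-\frac12\,\#\{p\mid y_p(g)=1\}$.
\end{theorem}

\noindent If $h$ has a single fixed point, the sum of $\a$ over its $W$-conjugacy class is the reciprocal of the order of its centralizer. Adding \eqref{1} over the cosets in a Hecke double coset therefore gives a class number relation. For compact $P$, such as the triangle of a cocompact arithmetic triangle group, each coset in $G^*$ contributes exactly $1$. For $P=\F^-$ we obtain Theorem~\ref{T1} with no restriction on the matrix.

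\begin{cor}\label{C1}
Let $M=\sm abcd\in\GL_2^+(\R)$, and let $\delta\ge0$ be the infimum of the positive elements of $\Z c+\Z d$. Then
\[ \sum_{\g\in\PSL_2(\Z)}\a(M\g)\;=\;\frac{1+\sgn(\det M-\delta^2)}2\;. \]
\end{cor}

\noindent Indeed, if $\delta>0$ the coset contains a matrix with bottom row $(0,\delta)$, so that $y_\infty=\det M/\delta^2$, while if $\delta=0$ no element of the coset fixes $\infty$.

The classical relation has an analogue for every arithmetic Fuchsian group of genus zero, so one might expect other groups, or a better choice of domain, to give further identities like \eqref{1}. Our main result says that they do not. Let $\G\subset G^+$ be any lattice. A \emph{$\G$-polyhedron} is the convex hull in $X$ of finitely many points of $X$ and cusps of $\G$. A \emph{weight} is a bounded measurable function $\phi:X\to\R$ that vanishes outside a $\G$-polyhedron, for example the characteristic function of a finite-sided convex fundamental domain. We call $\phi$ \emph{balanced} if the function
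\be\label{2}
\Phi(g)\;=\sum_{\g\in\G,\ \#X^{g\g}=1}\phi(z_{g\g})
\ee
is constant almost everywhere on $G^*$.

\begin{theorem}\label{T3}
Let $n\ge2$ and let $\G\subset G^+$ be a lattice. A weight is balanced if and only if it agrees almost everywhere with a finite linear combination of characteristic functions of Coxeter polyhedra $P$ with $W_P^+\subset\G$.
\end{theorem}

\noindent Thus $\G$ has a nonzero balanced weight exactly when it contains the rotation subgroup of a reflection lattice. By the nonexistence theorems for Coxeter polyhedra \cite{Pr,V}, this never happens for $n\ge996$, or for cocompact $\G$ and $n\ge30$. Already for $n=2$ it is a stronger condition than having genus zero.

\begin{cor}\label{C2}
The group $\G_0(N)$ has a nonzero balanced weight if and only if $N\le8$, $N=10$ or $N=12$.
\end{cor}

If $\phi$ is continuous almost everywhere, then so is $\Phi$ (see Section~\ref{S4}), and it is enough to test constancy on a dense set. For such weights and subgroups of the modular group, the answer is therefore the same if one only considers cosets of integral matrices, even with a nowhere dense set of exceptions as in Corollary~\ref{C1}. We do not know whether Theorem~\ref{T3} holds for arbitrary integrable $\phi$, and we say nothing about coefficients that depend on more than the fixed point, like those in the second refinement of Popa and Zagier \cite{PZ2}.

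The closest earlier work besides \cite{PZ} is by Bibikov and Zhgoon \cite{BZ}, who built on tilings found by Waldspurger \cite{W} and Meinrenken \cite{M}. They showed that for compact $P$ each coset $gW$ contains exactly one element with a fixed point in $P^\circ$, and they pointed out that this fails when $P$ has an ideal vertex. We use their method, which combines Brouwer's theorem for the folding map with a distance inequality, and the compact case of Theorem~\ref{T2} is a short step from their result. A related construction for contracting equivariant maps appears in \cite{GK}. What we add is the treatment of cusps, the weighted count, and the converse.

In Section~\ref{S2} we construct a tessellation of $G$, from which Theorem~\ref{T2} is deduced in Section~\ref{S3}. In Section~\ref{S4} we show that balanced weights are piecewise constant. Theorem~\ref{T3} and Corollary~\ref{C2} are proved in the last two sections.

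\section{A tessellation of the isometry group}\label{S2}

We realize $X$ as the upper sheet of $\ip xx=1$ in $V=\R^{n+1}$, with a form of signature $(1,n)$, and also as an open ball in $\PP(V)$. Points at infinity are represented by future null vectors. In this notation $y_p(g)$ is the number $y$ for which $gwp=yp$ for some $w\in W$. For $w\in W$ define
\[ \DD(w)=\{g\in G\mid gw\text{ has a fixed point in }P^\circ\}\;. \]

\begin{theorem}\label{T4}
There is a disjoint decomposition
\[ G\;=\bigsqcup_{w\in W}\DD(w)\ \sqcup\ \bigsqcup_p\,\{g\mid y_p(g)<1\}\;. \]
If $g\in\DD(w_0)$, then every point of $P$ fixed by an element of $gW$ is fixed by $gw_0$, and $y_p(g)=1$ if and only if $gw_0p=p$. If $y_p(g)<1$, then no element of $gW$ fixes a point of $P$, and $y_q(g)>1$ for all other ideal vertices $q$.
\end{theorem}

\begin{remark*}
For $P=\F^-$, an elliptic matrix $\sm abcd$ with $c>0$ has its fixed point in $P$ when $0\le d-a\le c\le -b$. The translates of this region cut the plane of matrices $\sm yx01$ in the triangles of \cite[Theorem 4]{PZ}, and the half-plane $y<1$ that they miss is the exceptional piece in Theorem~\ref{T4}.
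\end{remark*}

We need an estimate near the cusps, which will also be used later. Recall that if $p$ is a cusp of a lattice $\Lambda\subset G$, then a bounded subset of $V$ contains only finitely many vectors of $\Lambda p$, because the corresponding horoballs form a locally finite family.

\begin{lemma}\label{L1}
Let $\Lambda\subset G$ be a lattice and $D$ a $\Lambda$-polyhedron.

\emph{(a)} For each ideal vertex $p$ of $D$ and each compact $\Omega\subset G$ there is a finite set $S\subset\Lambda p$ with the following property. If $x\in D$, $g\in\Omega$ and $q\in\Lambda p$ satisfy $\ip x{gq}\le\ip xp\le1$, then $q\in S$ and $\ip p{gq}\le2\ip xp^2$.

\emph{(b)} Each $g_0\in G$ has a neighborhood $\Omega$ with the following property. For all but finitely many of the $\g\in\Lambda$ such that some element of $\Omega\g$ fixes a point of $D$, the isometry $g_0\g$ fixes an ideal vertex of $D$.
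\end{lemma}

\begin{proof}
For $x\in X$ and $a,b$ in the closed future cone we have $\ip ab\le2\ip ax\ip bx$, as one sees by taking $x=(1,0,\dots,0)$. This gives the last inequality in (a). Choose half-space coordinates $x=(u,y)$ with $p=\infty$ and $\ip xp=1/y$, and let $o=(0,1)$. Since $u$ is bounded on $D$ and $y\ge1$, the quantity
\[ \ip o{gq}\;\le\;2\ip ox\ip xp\;=\;(|u|^2+y^2+1)/y^2 \]
is bounded. So $q$ is bounded, which proves (a).

For (b), apply (a) to a compact neighborhood of $g_0$. Then choose a smaller neighborhood $\Omega$ and $0<\eps<1$ so that, for each $p$, we have $\ip p{gq}\ge2\eps^2$ whenever $g\in\Omega$, $q\in S$ and $g_0q\notin\R p$. Suppose that $g\g x=x$ with $g\in\Omega$ and $x\in D$. If $\ip xp<\eps$ for some $p$, then (a) applies with $q=\g p$ and shows that $g_0\g p\in\R p$. Otherwise $x$ lies in a fixed compact set, which leaves finitely many $\g$.
\end{proof}

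\begin{proof}[Proof of Theorem~\ref{T4}]
Write the facet reflections as $x\mapsto x+2\ip xe e$, where $\ip ee=-1$ and $\ip\cdot e>0$ on $P^\circ$. For a reduced word $w=s_1\cdots s_k$ and any vector $b$ we have
\[ wb-b=\sum_i2\ip b{e_i}\,s_1\cdots s_{i-1}e_i\;, \]
and each vector $s_1\cdots s_{i-1}e_i$ pairs positively with $P^\circ$. So if each of $a,b$ is a point or an ideal vertex of $P$, then $\ip a{wb}\ge\ip ab$, and for $a\in P^\circ$ equality forces $wb=b$.

Suppose now that $gwa=\lambda a$ and $gw'b=\mu b$, the factor being $1$ in the case of a point of $P$. Then
\[ \lambda\mu\ip ab\;=\;\ip a{w^{-1}w'b}\;\ge\;\ip ab\;. \]
For $a\ne b$ this gives $\lambda\mu\ge1$, which is the last assertion of the theorem. If $a\in P^\circ$ and $\mu=1$, we have equality. Hence $wb=w'b$, so that $gwb=b$, and if also $b\in P^\circ$ then $w=w'$. This proves the assertion about $\DD(w_0)$ and the disjointness.

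It remains to show that the pieces cover $G$. Let $\pi:X\to P$ be the folding map, which sends a point to the unique point of its $W$-orbit in $P$. For small $\eps$ the horoballs $B_p=\{x\mid\ip xp<\eps\}$ are disjoint and meet only the facets through $p$. Moving points along geodesics away from $p$ defines a retraction $\rho$ of $P$ onto the compact set $P\smallsetminus\bigcup B_p$. By Brouwer's theorem, applied to the convex hull of this set, there is a point with $x=\rho\pi(g^{-1}x)$. Write $\pi(g^{-1}x)=(gw)^{-1}x$. If this point lies in some $B_p$, then
\[ \ip x{gwp}\;<\;\eps\;=\;\ip xp\;. \]
By Lemma~\ref{L1}(a), $wp$ lies in a finite set independent of $\eps$, and $\ip p{gwp}\le2\eps^2$. For $\eps$ small enough this forces $\ip p{gwp}=0$. Thus $gwp=yp$, and $y<1$ by the displayed inequality. If on the other hand the point lies in no $B_p$, then $gwx=x$.

In the latter case, choose $x\in P$ and $k\in gW$ with $kx=x$ so that the stabilizer $W_x$ has the least possible order, and suppose that $W_x\ne1$. In the tangent space at $x$, let $T$ be the orthogonal complement of the space of vectors fixed by both $k$ and $W_x$. The unit vectors of $T$ in the tangent cone to $P$ form a spherical chamber of $W_x$, which is a closed topological ball. Applying Brouwer's theorem to $k^{-1}$ followed by folding onto this chamber, we find in it a vector $u$ with $kw'u=u$ for some $w'\in W_x$. By the definition of $T$, this vector is not fixed by all of $W_x$. Moving $x$ a little in the direction $u$ gives a point of $P$ that is fixed by $kw'$ and has a smaller stabilizer, a contradiction. Hence $x\in P^\circ$.
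\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

If $y_p(g)<1$ for some $p$, then by Theorem~\ref{T4} both sides vanish, in both cases of the theorem. Otherwise $g\in\DD(w_0)$ for a unique $w_0$. Let $C=P\cap X^{gw_0}$, let $d=\dim C=\dim X^{gw_0}$, and let $\nu$ be the number of $p$ with $y_p(g)=1$. By Theorem~\ref{T4}, the set $C$ is a compact convex polytope in $\PP(V)$ with $\nu$ vertices removed. The nonempty sets $C\cap F$ are its open faces, so Euler's relation gives
\[ \sum_{C\cap F\ne\emptyset}(-1)^{\dim(C\cap F)}\;=\;1-\nu\;. \]
Again by Theorem~\ref{T4}, the set $F\cap X^{gw}$ equals $C\cap F$ if $w\in w_0W_F$, and is empty otherwise. For $F\ne P^\circ$, exactly half of the elements of $w_0W_F$ lie in $W^+$. Therefore
\[ \sum_{\g\in W^+}\a(g\g)\;=\;\frac{1-\nu-(-1)^d}2+\begin{cases}(-1)^d&\text{if }w_0\in W^+,\\ 0&\text{otherwise.}\end{cases} \]
Since $\det(gw_0)=(-1)^{n-d}$, we have $w_0\in W^+$ exactly when $g\in G^*$ and $d$ is even, or $g\notin G^*$ and $d$ is odd. The sum is thus $1-\nu/2$ for $g\in G^*$ and $-\nu/2$ for $g\notin G^*$. \qed

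\section{Balanced weights are piecewise constant}\label{S4}

Fix a lattice $\G\subset G^+$ and a weight $\phi$ vanishing outside a $\G$-polyhedron $D$. We extend $\phi$ by zero to $\PP(V)$, and regard it also as a function on $V\smallsetminus\{0\}$.

\begin{theorem}\label{T5}
If $\phi$ is balanced, then it agrees almost everywhere with a function that is locally constant on the complement of finitely many hyperplanes.
\end{theorem}

The idea is to look at \eqref{2} close to an isometry that fixes a plane. There the term $\g=1$ takes all the values of $\phi$ on the plane, while each of the other terms is in the limit a function of one variable.

For $g\in G$ we have $\det g=(-1)^{\rk(g-1)}$, and the image of $g-1$ is $\ker(g-1)^\perp$. So $G^*$ is the set of $g$ for which $\ker(g-1)$ has odd dimension. We call $g$ \emph{regular} if this kernel is a line, which we denote by $z_g\in\PP(V)$. Regular elements form an open set of full measure in $G^*$. Write tangent vectors at $g$ as $Yg$, with $Y$ in the Lie algebra of $G$; the forms $\omega_Y(a,b)=\ip{Ya}b$ run through all alternating forms on $V$. Differentiating $gz=z$ gives
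\be\label{3}
(1-g)\dot z\;=\;Yz\;.
\ee
As $Y$ varies, $Yz$ fills $z^\perp$. Hence $g\mapsto z_g$ is a submersion on the regular set, and the kernel of its differential is given by $Yz_g=0$. In particular, changing $\phi$ on a null set changes $\Phi$ only on a null set.

We call $g$ \emph{tame} if no element of $g\G$ fixes an ideal vertex of $D$. Almost every $g$ is tame, and by Lemma~\ref{L1}(b) only finitely many terms contribute to \eqref{2} in a neighborhood of a tame element. This justifies the continuity statement made after Corollary~\ref{C2}.

For $k=1,2$ let $Z_k$ be the set of $h\in G$ with $\dim X^h=k$. Such an $h$ is specified by the Lorentzian subspace $\Pi_h=\ker(h-1)$, of dimension $k+1$, and an isometry of $\Pi_h^\perp$ without fixed vectors. So $Z_k$ is an analytic manifold of codimension $\binom{k+1}2$, fibered over the space of $k$-planes in $X$. (For $n=2$ we have $Z_2=\{1\}$.) Differentiating $ha=a$ and counting dimensions, we see that $Yh$ is tangent to $Z_k$ if and only if $\omega_Y$ vanishes on $\Pi_h$.

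\begin{lemma}\label{L2}
\emph{(a)} If $\sigma\in G^+$ and $\sigma\ne1$, then $\dim\ker(h\sigma-1)=k-1$ for almost all $h\in Z_k$.

\emph{(b)} If $k<n$ and $g\in G$, then $hg$ is tame for almost all $h\in Z_k$.
\end{lemma}

\begin{proof}
(a) The dimension of $L=\ker(h\sigma-1)$ has the parity of $k+1$, so it is either $k-1$ or at least $k+1$. The second condition is analytic in $h$. If it holds on a set of positive measure, then it holds, with $\dim L$ constant, on an open set. Differentiating $h\sigma a=a$ there, we find that every alternating form vanishing on $\Pi_h$ vanishes on $L$. As $\dim L\ge2$, this gives $L\subset\Pi_h$, and so $L=\Pi_h$. Then $\sigma$ fixes $\Pi_h$ pointwise for an open set of $h$, so $\sigma=1$.

(b) It suffices to show that for two points $p,q$ at infinity the analytic set $\{h\in Z_k\mid hq=p\}$ has no interior. An interior point $h$ would send $uq$ to $up$ for all $u\in G$ near $1$. This is impossible if $p\ne q$, and it forces $h=1$ if $p=q$.
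\end{proof}

The next lemma uses the classical device, familiar from web geometry, of eliminating all terms but one by differentiation.

\begin{lemma}\label{L3}
Let $v_1,\dots,v_r$ be pairwise independent vectors in a Lorentzian space $\Pi$ of dimension $3$. Let $u_i$ be a bounded measurable function on $\Pi$ that is invariant under positive dilations and under translations by $\R v_i$. If $\sum u_i$ vanishes on the spacelike vectors, then each $u_i$ agrees almost everywhere with a locally constant function outside the planes $\R v_i+\R v_j$ $(j\ne i)$.
\end{lemma}

\begin{proof}
Fix $i$ and put $Q=\prod_{j\ne i}\partial_{v_j}$. The distribution $Qu_i=Q\sum u_j$ vanishes on the spacelike vectors and is invariant under $\R v_i$. Every line parallel to $v_i$, other than $\R v_i$, contains a spacelike vector. So $Qu_i=0$ on $\Pi/\R v_i$ away from the origin, and we are done if $r=1$.

For $r\ge2$, take linear coordinates $(x,y)$ on this quotient in which $v_j=(a_j,b_j)$ with $a_j\ne0$ for all $j\ne i$. On the half-plane $x>0$ write $u_i=\psi(t)$ with $t=y/x$. Induction on the number of factors of $Q$ gives
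\[ Qu_i\;=\;x^{1-r}\Big(\frac d{dt}\Big)^{r-2}\big(q\psi'\big)\;,\qquad q(t)=\prod_{j\ne i}(b_j-a_jt)\;. \]
Thus $q\psi'$ is a polynomial $R$ of degree less than that of $q$. If $R\ne0$, then $R/q$ has a pole, which is real, and $\psi$ is unbounded near it. So $R=0$, and $\psi$ is locally constant away from the roots of $q$. The half-planes that we may use cover the complement of the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $\kappa$ be the value that $\Phi$ takes almost everywhere. Only finitely many $\g\in\G$ fix a point of $D$. Indeed, by Lemma~\ref{L1}(b) we may assume that $\g$ also fixes an ideal vertex, and then it acts on a horosphere with a fixed point in a bounded set. Let $\LL$ be the finite set of those subspaces $\ker(\g-1)$ that have codimension $2$ and meet $D$. If $n=2$, we add to $\LL$ the null lines given by the ideal vertices of $D$. We first prove:
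\begin{itemize}
\item[$(*)$] For almost all $h\in Z_2$, the restriction of $\phi$ to $\Pi_h$ agrees almost everywhere with a locally constant function outside the planes spanned by two of the lines $\Pi_h\cap L$, $L\in\LL$.
\end{itemize}

By Lemma~\ref{L2}, almost every $h_0\in Z_2$ has the following properties: $h_0\g$ is regular for all $\g\ne1$; the space $\Pi_{h_0}$ is in general position with respect to every $\ker(\g-1)$; and $h_0$ is tame if $n\ge3$. It is enough to prove $(*)$ in a small neighborhood $U\subset Z_2$ of such a point.

For $h\in U$ and $\xi\in\Pi_h$, let $A_\xi$ act on $\Pi_h$ as the Lorentzian cross product with $\xi$, and on $\Pi_h^\perp$ as zero. The vectors $A_\xi h$ form a complement to the tangent space of $Z_2$. After trivializing the bundle $\Pi_h$, we may therefore use $(h,\xi)$ as coordinates for the points $g=e^{A_\xi}h$ of $G^*$ near $h_0$. For small $\xi\ne0$ we have $z_g=\R\xi$, so that \eqref{2} reads
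\be\label{4}
\phi(\xi)+\sum_{\g\ne1}f_\g(h,\xi)\;=\;\kappa\;,\qquad f_\g(h,\xi)=\phi(z_{g\g})\;,
\ee
almost everywhere near $(h_0,0)$.

Suppose first that $n\ge3$. Then the sum is finite, and after shrinking the neighborhood we may keep only the terms with $z_{h_0\g}\in D$. Put $f^t_\g(h,\xi)=f_\g(h,t\xi)$, and choose a sequence $T\to\infty$ along which all the averages
\[ \frac1T\int_T^{2T}f_\g^{\exp(-\tau)}\,d\tau \]
converge weak-$*$ on compact sets. Their limits $u_\g(h,\xi)$ are bounded and invariant under positive dilations of $\xi$, and they satisfy \eqref{4} for almost all $h\in U$ and $\xi\in\Pi_h$.

Let $\eta(h)\in\Pi_h$ be a smooth section, and suppose that there is a smooth family $Y(h)$ with
\be\label{5}
Yz_{h\g}=0\;,\qquad \omega_Y=\omega_{A_\eta}\ \text{ on }\Pi_h\;.
\ee
We claim that $\partial_\eta u_\g=0$. By \eqref{3}, the vectors $Y(h)h$ extend to a smooth vector field $a\,\partial_h+b\,\partial_\xi$ tangent to the fibers of the submersion $g\mapsto z_{g\g}$, with $b(h,0)=\eta(h)$. This field annihilates $f_\g$, so $f_\g^t$ is annihilated by
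\[ t\,a(h,t\xi)\,\partial_h+b(h,t\xi)\,\partial_\xi\;. \]
As $t\to0$, this field tends to $\partial_\eta$ in $C^1$ on compact sets, while $f_\g^t$ stays bounded. Hence $\partial_\eta f_\g^t\to0$ as distributions, which proves the claim. There are now two cases.
\begin{itemize}
\item If $z_{h_0\g}\not\subset\Pi_{h_0}$, then for $h$ near $h_0$ any alternating form on $\Pi_h$ extends to one on $V$ with $z_{h\g}$ in its kernel. So \eqref{5} can be solved for every $\eta$, and $u_\g$ does not depend on $\xi$.
\item If $z_{h_0\g}\subset\Pi_{h_0}$, then $\g$ fixes this line. The space $L=\ker(\g-1)$ has even codimension, so by general position it has codimension $2$. Thus $L\in\LL$, and $z_{h\g}=\Pi_h\cap L$ for $h$ near $h_0$. Taking for $\eta$ a generator of this line and $Y=A_\eta$, we see that $u_\g$ is invariant under translation by $\Pi_h\cap L$.
\end{itemize}
By Fubini's theorem, for almost every $h$ the restriction of $\phi$ to $\Pi_h$ is a constant plus a sum of functions as in Lemma~\ref{L3}. Absorbing the constant into one of them, if there are any, and applying the lemma, we obtain $(*)$.

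For $n=2$ we have $h_0=1$, and the argument is the same except that, by Lemma~\ref{L1}(b), the stabilizer $\G_p$ of each ideal vertex $p$ may contribute infinitely many terms. Pass to $\SL_2(\R)$, with $p=\infty$ and $\G_p$ consisting of the matrices $\g=\sm1j01$, $j\in\Z$. If $e^{A_\xi}=\sm abcd$, then a fixed point of $e^{A_\xi}\g$ in $\hh$ has real part $(a-d)/2c-j/2$. For small $\xi$ outside the plane $p^\perp$, the ratio $(a-d)/c$ is finite and depends only on the direction of $\xi$. Since real parts are bounded on $D$, the number of nonzero terms is uniformly bounded, and only finitely many $j$ occur for a compact set of directions outside $p^\perp$. We may thus treat the sum over $\G_p\smallsetminus\{1\}$ as a single bounded term. The claim above shows that its limit is annihilated by $\partial_p$ outside $p^\perp$, so this limit is invariant under translation by $\R p$. This completes the proof of $(*)$.

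Finally, take a finite set of linear hyperplanes such that each $L\in\LL$ lies in one of them, and which includes all the sums $L+L'$ of codimension one. If $x\in X$ lies on none of them, then the spaces $\R x+L$ are distinct hyperplanes. So on a general plane $\Pi$ through $x$, the point $x$ is not collinear with two of the points $\Pi\cap L$. This persists under small changes of the point and the plane. View $X$ as a ball in $\R^n$. By $(*)$ there is a small ball $B$ around $x$ such that $\phi$ is almost everywhere constant on the intersection of $B$ with almost every plane whose direction is close to that of $\Pi$. The derivatives of $\phi$ in a spanning set of directions therefore vanish on $B$, and $\phi$ is almost everywhere constant on $B$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Let $\phi$ be the characteristic function of a Coxeter polyhedron $P$ with $W^+\subset\G$. For almost all $g\in G^*$, all the $g\g$ are tame and regular, with $z_{g\g}$ outside the boundary of $P$. Summing \eqref{1} over $\G/W^+$ then gives $\Phi(g)=[\G:W^+]$. This proves one implication.

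Conversely, let $\phi$ be balanced. By Theorem~\ref{T5} we may assume that $\phi$ is locally constant outside a finite nonempty set $\A$ of hyperplanes of $X$, which we also view as linear hyperplanes in $V$. This remains true on all of $\PP(V)$, since every neighborhood of a point at infinity contains an open subset of $X\smallsetminus D$. Write $s_H$ for the reflection in $H$, and call $H,H'\in\A$ equivalent if $s_Hs_{H'}\in\G$. Fix an equivalence class $\cc$, and let $s$ be the reflection in one of its members. We claim:
\begin{itemize}
\item[$(**)$] Along almost every oriented line $\ell$, the jumps of $\phi$ across the hyperplanes of $\cc$ add up to zero.
\end{itemize}

By Lemma~\ref{L2}, almost every line is the fixed set of some $h\in Z_1$ such that $hs$ is tame and $h\sigma$ has no nonzero fixed vector for any $\sigma=s\g s_H\ne1$, where $\g\in\G$ and $H\in\A$. We may also assume that $\ell$ meets the hyperplanes of $\A$ in distinct single points $x_H\in\PP(V)$. Let $\tau_t$ be the translation by $t$ along $\ell$. We examine the finitely many terms of \eqref{2} near $g=\tau_ths\in G^*$, for small $t$.
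\begin{itemize}
\item Suppose that $s\g$ is not one of the $s_H$. A vector of $H\in\A$ fixed by $hs\g$ is fixed by $hs\g s_H$, and so is zero. Hence $hs\g$ is regular and $z_{hs\g}$ lies on no hyperplane of $\A$. This term is constant near $hs$.
\item Suppose that $s\g=s_H$. This happens for exactly one $\g$ if $H\in\cc$, and for none otherwise. The space $\ker(hs_H-1)$ has odd dimension and meets $H$ in the line $x_H$, so it equals $x_H$. If $x_H\notin X$, then by tameness $x_H$ is outside the closure of $D$; the term vanishes near $hs$, and $\phi$ has no jump at $x_H$. If $x_H\in X$, let $u$ be the unit tangent vector to $\ell$ at $x_H$, and $e$ a unit normal to $H$. By \eqref{3}, the velocity at $t=0$ of the fixed point of $\tau_ths_H$ satisfies $(1-hs_H)\dot z=u$. Pairing with $u=hu$ gives
\[ 2\ip{\dot z}e\ip ue\;=\;1\;. \]
So the fixed point crosses $H$ at $x_H$, in the same direction as $\ell$ does.
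\end{itemize}
For small $t\ne0$ every term is locally constant near $\tau_ths$, and so $\Phi(\tau_ths)=\kappa$. Subtracting the values for $t>0$ and $t<0$ proves $(**)$.

Now view $X$ as a ball in $\R^n$. The gradient of $\phi$ is a vector-valued measure carried by the hyperplanes of $\A$ and supported in the closure $\overline D$ of $D$. Let $\mu_\cc$ be the part carried by the hyperplanes of $\cc$. By $(**)$, for almost every unit vector $v$ the measure $v\cdot\mu_\cc$ has zero image under orthogonal projection to $v^\perp$. Its Fourier transform therefore satisfies $v\cdot\widehat\mu_\cc(\zeta)=0$ for $\zeta\perp v$, and by continuity this holds for all $v$. So $\widehat\mu_\cc(\zeta)$ is parallel to $\zeta$, which means that $\mu_\cc$ is the gradient of a function $\phi_\cc$. The complement of $\overline D$ is connected, so we can normalize $\phi_\cc$ to vanish there. Then
\[ \phi\;=\;\sum_\cc\phi_\cc\quad\text{almost everywhere,} \]
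and $\phi_\cc$ is locally constant outside the hyperplanes of $\cc$.

Let $W_\cc$ be the group generated by the $s_H$ with $H\in\cc$. Its rotation subgroup is generated by the products $s_Hs_{H'}$, so it lies in $\G$. Hence $W_\cc$ is a discrete reflection group, and $\phi_\cc$ is constant on each of its open chambers. These chambers are congruent, and those on which $\phi_\cc\ne0$ lie in $D$, which has finite volume. There are thus finitely many of the latter, and they are Coxeter polyhedra with reflection group $W_\cc$. \qed

\begin{remark*}
If $\G$ is cocompact and $\phi$ is the characteristic function of a set $A$ whose boundary has measure zero, the hypothesis on the support can be dropped. Indeed, we may take $A$ to be open. Then $\Phi$ is lower semicontinuous, so if it equals $\kappa<\infty$ almost everywhere, it is at most $\kappa$ everywhere. On some open set $\Omega\subset G^*$ the value $\kappa$ is already reached by fixed points in a compact subset of $A$. For $x$ far from a base point, $\Omega^{-1}x$ contains a sector of fixed angle in a large spherical shell of fixed thickness. By mixing of the geodesic flow, as in \cite{EM}, every $\G$-orbit meets such a sector. So some $g\g$ with $g\in\Omega$ fixes $x$, and after perturbing $g\g$ within the stabilizer of $x$, it fixes only $x$. Hence $x\notin A$, and $A$ is bounded.
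\end{remark*}

\section{Proof of Corollary \ref{C2}}\label{S6}

Let $\widetilde\G\subset\PGL_2(\Z)$ be the group generated by $\G_0(N)$ and $z\mapsto-\bar z$. It is the image of the group of matrices that preserve both $\Z^2$ and $\Z\oplus N\Z$. Suppose that $W$ is the reflection group of a Coxeter polygon with $W^+\subset\G_0(N)$, and represent a reflection $s\in W$ by a real matrix of determinant $-1$. Every rational point is a cusp of $W$, so it is fixed by a reflection in $W$. This reflection has the form $\g s$ with $\g\in W^+$, and its eigenvalues are $\pm1$. Thus for every $v\in\Z^2$ we have $sv=\pm\g^{-1}v$ for some $\g\in\G_0(N)$. It follows that $s$ preserves both lattices, and $W\subset\widetilde\G$. By Theorem~\ref{T3}, a nonzero balanced weight therefore exists if and only if the subgroup $R$ generated by all the reflections in $\widetilde\G$ has finite index.

The quotient $\widetilde\G\backslash\hh$ is a surface with nonempty boundary. The group $\widetilde\G/R$ is the free product of its fundamental group, which is free, and one finite cyclic group for each interior cone point. So $\widetilde\G/R$ is finite exactly when the surface is simply connected and has at most one interior cone point. In terms of the involution of $X_0(N)$ induced by $z\mapsto-\bar z$, this says that $X_0(N)$ has genus zero, all its cusps are fixed, and at most two of its elliptic points are not fixed.

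We now use the standard description of $X_0(N)$ \cite[Chapter 3]{DS}. The genus is zero for $N\le10$ and $N=12,13,16,18,25$. The cusps with denominator $d\mid N$ are indexed by the units modulo $\gcd(d,N/d)$, on which the involution acts by $-1$. This excludes exactly $N=9,16,18,25$. For $N=13$ there are four elliptic points, indexed by the roots of $x^2+1$ and $x^2+x+1$ modulo $13$, and the involution interchanges the two roots of each polynomial. This excludes $N=13$. For the remaining values, $N\le8$, $N=10$ and $N=12$, there are at most two elliptic points in all. \qed

\end{document}
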